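\documentclass[11pt]{article}
\usepackage[a4paper,scale={.78,.8}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\pv}{pv}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{H\"older estimates for non-local transport-diffusion\\
along a BMO field:\\ a short proof by doubling the variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the H\"older estimates of I.~Vasilyev and F.~Vigneron (2020) for a
diffusion of order $\alpha\in(0,2]$ advected by a field in BMO (in $C^{1-\alpha}$ if $\alpha<1$)
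whose divergence has a small negative part. Their theorem is recovered in full, without atoms,
Littlewood--Paley theory or De Giorgi iteration. For $\alpha<2$, the key is a pointwise inequality:
when $p$ is even, $(\theta(x)-\theta(y))^p$ is a subsolution of the doubled equation, with an
absorption rate proportional to $(p-2)|x-y|^{-\alpha}$. The field competes with this absorption
only through a moment bound that does not involve $p$, so it suffices to take $p$ large.
The case $\alpha=2$ follows from Duhamel's formula.
\\[1ex]
\textbf{MSC primary:} 35B65.\\
\textbf{MSC secondary:} 35R11, 35Q35.
\end{abstract}

This note deals with the Cauchy problem
\begin{equation}\label{TD}
\begin{cases}
\partial_t\theta+(-\Delta)^{\alpha/2}\theta=(v\cdot\nabla)\theta,\\
\theta(0,x)=\theta_0(x),
\end{cases}
\end{equation}
on $\R^d$ or on $\T^d=\R^d/\Z^d$, where $0<\alpha\le2$. The field $v(t,x)$ is prescribed and need not
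be divergence-free. When $\alpha\geq1$ it may be unbounded. We write $L=(-\Delta)^{\alpha/2}$ and
recall that, for $\alpha<2$,
\begin{equation}\label{kernel}
Lf(x)=\pv\int_{\R^d}\big(f(x)-f(z)\big)K(x-z)\,dz,
\qquad K(z)=c_{d,\alpha}|z|^{-d-\alpha},\quad c_{d,\alpha}>0 .
\end{equation}

\medskip
For $\alpha=1$ and a divergence-free field in $\BMO$, the H\"older continuity of $\theta$ is due to
L.A.~Caffarelli and A.~Vasseur \cite{CV}, who used De Giorgi's method; see \cite{NNSW,CZ} for recent
developments. Y.~Maekawa and H.~Miura \cite{MM} followed the approach of J.~Nash \cite{Nash}, again for
divergence-free fields. L.~Silvestre \cite{Sil} needs no assumption on the divergence, but his fields
are bounded (and of class $C^{1-\alpha}$ if $\alpha<1$).

A.~Kiselev and F.~Nazarov \cite{KN} found a more elementary route to the a priori estimate, later
adapted by M.~Dabkowski \cite{Dab}. They test $\theta$ against atoms and follow these atoms along the
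dual equation. With this technique, I.~Vasilyev and F.~Vigneron \cite{VV} obtained the result below.
We denote by $S$ the largest constant such that
\begin{equation}\label{sobolev}
S\|f\|_{L^{2^*}}^2\le\|(-\Delta)^{\alpha/4}f\|_{L^2}^2,\qquad 2^*=\frac{2d}{d-\alpha},
\end{equation}
for all $f\in\dot H^{\alpha/2}$, with zero average in the case of $\T^d$. This is the constant
$S_{\alpha/2}$ of \cite[\S3.4]{VV}.

\begin{thm}[{\cite[Theorem 1]{VV}}]\label{main}
Let $0<\alpha\le2$ and $d>\alpha$. On $\R^d$ or on $\T^d$, assume that, uniformly in time,
\begin{equation}\label{hypV}
\begin{cases}
\|v\|_{C^{1-\alpha}}\le M&\text{if}\quad 0<\alpha<1,\\
\|v\|_{\BMO}\le M&\text{if}\quad 1\le\alpha\le2,
\end{cases}
\end{equation}
and
\begin{equation}\label{hypDiv}
\|(\div v)_-\|_{L^{d/\alpha}}\le S .
\end{equation}
Then there are $\beta\in(0,1)$ and $C>0$, depending only on $d$, $\alpha$ and $M$, with the following
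properties. If $\theta_0\in L^q$ with $2\le q\le\infty$, the solution of \eqref{TD} satisfies
\begin{equation}\label{gain}
\forall t\in(0,1],\qquad \|\theta(t)\|_{C^\beta}\le C\,t^{-(\beta+\frac dq)/\alpha}\|\theta_0\|_{L^q}.
\end{equation}
If $\theta_0\in C^\beta$, it satisfies
\begin{equation}\label{propag}
\forall t\ge0,\qquad \|\theta(t)\|_{C^\beta}\le C\|\theta_0\|_{C^\beta}.
\end{equation}
\end{thm}

\begin{rmk}
As in \cite{KN,VV}, the estimates are proved for smooth solutions, with constants that do not depend on
the smoothness. For rough $v$ and $\theta_0$, a solution is understood as a limit of solutions of
mollified problems. The appendix checks that such limits exist and solve \eqref{TD}. Uniqueness for
rough fields is not addressed.
\end{rmk}

Our purpose is to give a simpler proof of theorem~\ref{main}. The proof in \cite{VV} rests on a
Littlewood--Paley characterization of $C^\beta$ by atoms. It propagates three coupled bounds on a
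sign-changing dual solution, including a strict decay of its $L^1$ norm. Four constants are then tuned
to make the three bounds compatible, the result is iterated in time, and adjustments are made for
$\alpha<1$ and again for $\alpha\le1/2$.

We replace this scheme by one algebraic observation. For $\alpha<2$ and $p$ even, the function
$u=(\theta(t,x)-\theta(t,y))^p$ satisfies
\begin{equation}\label{key}
\big(\partial_t+L_x+L_y-v(t,x)\cdot\nabla_x-v(t,y)\cdot\nabla_y\big)u
\le-c_0\,\frac{p-2}{|x-y|^\alpha}\,u
\end{equation}
with $c_0=c_0(d,\alpha)>0$. We integrate \eqref{key} against two \emph{positive} dual solutions. All we
need to know is that, if they start at distance $r$, they remain at distance $O(r)$ on average during
a time $r^\alpha$. The constant in this bound may be as large as it likes, because $p$ is chosen
afterwards. The argument is the same for all $\alpha<2$. The case $\alpha=2$, where \eqref{kernel} is
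not available, is perturbative.

\medskip
Several ingredients are borrowed, and they are proved again below. The conservative form of the dual
equation and the absorption of $(\div v)_-$ by Sobolev's inequality come from \cite{VV}. The $L^2$
decay of the dual solution is Nash's argument, and the idea of following it with a moment bound is
also his \cite{Nash}; see \cite{MM} for the non-local case. The moment that we use, centered on a
trajectory of the averaged field, is a smooth version of the one in \cite{KN}.

We have not met \eqref{key} elsewhere, but it has close relatives. It sharpens the convexity
inequality of A.~C\'ordoba and D.~C\'ordoba \cite{CC}. Lower bounds for the remainder in that inequality
were introduced by P.~Constantin and V.~Vicol \cite{CoV}. They are applied to finite differences in
\cite{CTV}, where the H\"older exponent serves as the small parameter, as it does here; see
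also~\cite{Cas}. These last two papers concern the quasi-geostrophic equation, whose velocity is
determined by $\theta$. Finally, our proof of \eqref{key} uses the minimum of two jump kernels, as does
the basic coupling of Markov processes; see \cite{LuoW,LiaW} for regularity results obtained by coupling.

\medskip
The dual equation is set up in \S\ref{sec:dual} and its positive solutions are estimated in
\S\ref{sec:bounds}. In \S\ref{sec:small}, we prove \eqref{key} and control the increments of $\theta$
at small scales. Theorem~\ref{main} follows in \S\ref{sec:proof}.

\paragraph{Notations.}
We write $a\wedge b=\min\{a,b\}$, $a_-=\max\{-a,0\}$ and $\jp{x}=(1+|x|^2)^{1/2}$. The conjugate exponent
of $q$ is $q'$, and $\bar v_B$ is the average of $v$ on a ball $B$. For $0\le\sigma<1$,
\[
[f]_\sigma=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\sigma},\qquad
\|f\|_{C^\sigma}=\|f\|_{L^\infty}+[f]_\sigma,
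\]
so that $\|f\|_{C^0}\le3\|f\|_{L^\infty}$. Constants $C$ depend only on $d$, $\alpha$ and $M$. Two
exponents are fixed throughout:
\[
\omega=\frac{\alpha\wedge1}{4},\qquad m=\frac d\omega\ge4 .
\]

\section{The dual conservation law}\label{sec:dual}

Until the appendix, the data are \emph{regular}: $v$ and $\theta_0$ are smooth, $\theta_0$ is bounded,
and their spatial derivatives of each order $k\ge1$ are bounded. By \eqref{hypV}, $v$ then grows at most
logarithmically in $x$. Functions on $\T^d$ are identified with their periodic extensions, so we work
on $\R^d$ unless stated otherwise.

Fix $t>0$. A \emph{dual density} is a solution on $[0,t]\times\R^d$ of
\begin{equation}\label{dual}
\partial_s\psi+L\psi=-\div\big(v(t-s)\,\psi\big)
\end{equation}
whose initial value is a probability density in $C_c^\infty(\R^d)$.

We use the following classical facts about smooth coefficients, which hold uniformly on bounded time
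intervals. The solution $\theta$ has bounded spatial derivatives of all orders, and
$\|\theta(t)\|_{L^\infty}\le\|\theta_0\|_{L^\infty}$. Each $\psi(s)$ is a smooth probability density. It
belongs to $L^1\cap L^\infty$ together with its spatial derivatives, and its moments of order
$\eta<\alpha$ are finite.\footnote{Let $Z$ be the L\'evy process generated by $-L$, and let
$X_s=X_0+\int_0^sv(t-\tau,X_\tau)\,d\tau+Z_s$. By It\^o's formula \cite[Ch.~4]{App}, $\psi(s)$ is the law
of $X_s$ when $X_0$ has law $\psi(0)$, and $\theta(t,x)=\mathbb E\,\theta_0(X_t)$ when $X_0=x$. For each
path of $Z$, the difference $X-Z$ solves an ODE. Hence $X_0\mapsto X_s$ and its inverse have derivatives
bounded independently of the path, and $|X_s|\lesssim1+|X_0|+\sup_{[0,s]}|Z|$. The stated facts follow.}
One may therefore integrate by parts to get
\begin{equation}\label{test}
\frac d{ds}\int F\psi\,dx=\int\big(\partial_sF-LF+v(t-s)\cdot\nabla F\big)\psi\,dx
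\end{equation}
for any smooth $F(s,x)$ such that $\nabla F$, $\nabla^2F$ are bounded and
$|F|+|\partial_sF|=O(\jp{x}^\eta)$ for some $\eta<\alpha$. The choice $F=\theta(t-s,x)$ gives
\begin{equation}\label{transfer}
\int\theta(t,x)\,\psi(0,x)\,dx=\int\theta_0(x)\,\psi(t,x)\,dx .
\end{equation}

Given $x_1\ne x_2$, we say that two dual densities $\psi_1,\psi_2$ are \emph{issued from} $x_1,x_2$ if
$\psi_i(0)$ is supported in $B(x_i,\varepsilon)$, with $\varepsilon<|x_1-x_2|/2$. Our bounds will not
depend on $\varepsilon$, and point values of $\theta(t)$ are recovered by letting $\varepsilon\to0$.

\section{Two bounds on dual densities}\label{sec:bounds}

\subsection{Decay of the Lebesgue norms}

The assumption on the divergence prevents a dual density from concentrating.

\begin{prop}\label{nash}
For $0<s\le t\le1$ and $2\le q\le\infty$, any dual density $\psi$ and any solution $\theta$ satisfy
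\begin{equation}\label{nashEq}
\|\psi(s)\|_{L^{q'}(\R^d)}\le Cs^{-\frac d{\alpha q}}
\qquad\text{and}\qquad
\|\theta(t)\|_{L^\infty}\le Ct^{-\frac d{\alpha q}}\|\theta_0\|_{L^q},
\end{equation}
where the last norm is taken on $\T^d$ in the periodic case.
\end{prop}

\begin{proof}
On $\R^d$, let $\rho=\psi$. In the periodic case, let $\rho=\sum_{k\in\Z^d}\psi(\cdot+k)$, which is a
probability density solving \eqref{dual} on $\T^d$, and take its norms on $\T^d$. Set
$E=\|\rho\|_{L^2}^2$ and $D=\|(-\Delta)^{\alpha/4}\rho\|_{L^2}^2$. Multiplying \eqref{dual} by $2\rho$ and
using H\"older's inequality with \eqref{hypDiv}, we get
\[
E'=-2D-\int\rho^2\div v\le-2D+S\|\rho\|_{L^{2^*}}^2 .
\]
Inequality \eqref{sobolev}, applied to $\rho$ on $\R^d$ and to $\rho-1$ on $\T^d$, gives in both cases
$S\|\rho\|_{L^{2^*}}^2\le(\sqrt D+\sqrt S)^2\le\frac32D+3S$. Since $\|\rho\|_{L^1}=1$, interpolation gives
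$E^{1+\alpha/d}\le\|\rho\|_{L^{2^*}}^2$. Hence
\begin{equation}\label{ode}
E'\le-\tfrac S3\,E^{1+\alpha/d}+4S .
\end{equation}
For $A=A(d,\alpha)$ large, $As^{-d/\alpha}$ is a supersolution of \eqref{ode} on $(0,1]$, and it blows up
at $s=0$. Thus $E(s)\le As^{-d/\alpha}$. By positivity, and then by interpolation between $L^1$ and $L^2$,
\[
\|\psi(s)\|_{L^{q'}(\R^d)}\le\|\rho(s)\|_{L^{q'}}\le E(s)^{1/q}\le Cs^{-\frac d{\alpha q}} .
\]
Finally, the right-hand side of \eqref{transfer} is bounded by $\|\theta_0\|_{L^q}\|\rho(t)\|_{L^{q'}}$ and
$\psi(0)$ is arbitrary, which gives the bound on $\theta$.
\end{proof}

\subsection{Distance between two dual densities}

\begin{prop}\label{moment}
There is a constant $C_0=C_0(d,\alpha,M)$ with the following property. Let $t\le1$ and let
$\psi_1,\psi_2$ be issued from two points at distance $r\le1$. For $0\le s\le t\wedge2r^\alpha$ and
$0\le\sigma\le2\omega$, one has
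\begin{equation}\label{momentEq}
\iint|x-y|^\sigma\,\psi_1(s,x)\,\psi_2(s,y)\,dx\,dy\le C_0\,r^\sigma .
\end{equation}
\end{prop}

\begin{proof}
We start with a standard consequence of \eqref{hypV}. On any ball $B$ of radius $\ell$,
\[
\Big(\frac1{|B|}\int_B|v-\bar v_B|^m\Big)^{1/m}\le C\ell^{1-4\omega}.
\]
This is clear if $\alpha<1$, and it is the John--Nirenberg inequality \cite{JN} if $\alpha\ge1$. The averages
of $v$ on two consecutive balls $B_k=B(z,2^kr)$ thus differ by at most $C(2^kr)^{1-4\omega}$. As
$d/m=\omega$, it follows that $\|v-\bar v_{B_0}\|_{L^m(B_k)}\le C(k+1)(2^kr)^{1-3\omega}$. Summing over
dyadic annuli, we get at any time and for any center $z$
\begin{equation}\label{weighted}
\Big\|\Big\langle\frac{\cdot-z}r\Big\rangle^{2\omega-1}\big(v-\bar v_{B(z,r)}\big)\Big\|_{L^m(\R^d)}
\le Cr^{1-3\omega}\sum_{k\ge0}(k+1)2^{-k\omega}\le Cr^{1-3\omega}.
\end{equation}

Let $x_0$ be the midpoint of the two points, and let $\xi$ solve
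\begin{equation}\label{center}
\xi'(s)=\bar v_{B(\xi(s),r)}(t-s),\qquad\xi(0)=x_0 .
\end{equation}
We apply \eqref{test} to $F(s,x)=\jp{(x-\xi(s))/r}^{2\omega}$. The function $\jp{\cdot}^{2\omega}$ has bounded
second derivatives and a finite H\"older seminorm of order $2\omega<\alpha$, so $|LF|\le Cr^{-\alpha}$.
Moreover $\partial_sF+v\cdot\nabla F=(v-\xi')\cdot\nabla F$, whose $L^m$ norm is at most $Cr^{-3\omega}$ by
\eqref{weighted}. Proposition~\ref{nash} with $q=m$ then gives
\[
\frac d{ds}\int F\psi_i\le Cr^{-\alpha}+Cr^{-3\omega}s^{-\omega/\alpha}.
\]
At $s=0$, one has $\int F\psi_i\le2$. For $s\le2r^\alpha$, we deduce that
$\int F\psi_i\le C+Cr^{\alpha-4\omega}\le C$, because $r\le1$ and $4\omega\le\alpha$. It remains to note that
\[
|x-y|^\sigma\le|x-\xi(s)|^\sigma+|y-\xi(s)|^\sigma\le r^\sigma\big(F(s,x)+F(s,y)\big).\qedhere
\]
\end{proof}

\section{Control of the increments at small scales}\label{sec:small}

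\subsection{The pointwise inequality}

Let $\mathcal P$ denote the operator on the left-hand side of \eqref{key}.

\begin{prop}\label{pointwise}
Let $0<\alpha<2$. There is $c_0=c_0(d,\alpha)>0$ such that, for any even integer $p\ge2$, the function
$u=(\theta(t,x)-\theta(t,y))^p$ satisfies $\mathcal Pu\le-c_0(p-2)|x-y|^{-\alpha}u$ for $x\neq y$.
\end{prop}

\begin{proof}
Fix $t,x,y$ and split the increment $f=\theta(x)-\theta(y)$ at a third point $z$:
\[
f=a+b,\qquad a=\theta(x)-\theta(z),\qquad b=\theta(z)-\theta(y).
\]
By \eqref{TD}, one has $\mathcal Pu=L_xu+L_yu-pf^{p-1}\big(L\theta(x)-L\theta(y)\big)$. As $u(z,y)=b^p$ and
$u(x,z)=a^p$, formula \eqref{kernel} turns this into
\[
-\mathcal Pu=\int\big[b^p-f^p+pf^{p-1}a\big]K(x-z)\,dz+\int\big[a^p-f^p+pf^{p-1}b\big]K(y-z)\,dz .
\]
Each bracket is non-negative, by convexity of the $p$-th power. Their sum is
\[
a^p+b^p+(p-2)f^p\ge(p-2)\,u(x,y).
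\]
Therefore $-\mathcal Pu\ge(p-2)\,u\int K(x-z)\wedge K(y-z)\,dz$. By homogeneity and invariance under
rotations, the last integral equals $c_0|x-y|^{-\alpha}$.
\end{proof}

\subsection{Contraction of the H\"older quotient}

\begin{prop}\label{contraction}
Let $0<\alpha<2$. There is an even integer $p=p(d,\alpha,M)$ such that, with $\beta=\omega/p$,
\begin{equation}\label{contractionEq}
\frac{|\theta(t,x_1)-\theta(t,x_2)|}{|x_1-x_2|^\beta}\le2^{-1/p}\sup_{t/2\le\tau\le t}[\theta(\tau)]_\beta
\qquad\text{whenever}\quad0<2|x_1-x_2|^\alpha\le t\le1 .
\end{equation}
\end{prop}

\begin{proof}
Let $r=|x_1-x_2|$ and $H=\sup_{t/2\le\tau\le t}[\theta(\tau)]_\beta^p$, so that $u\le H|x-y|^\omega$ on the time
interval $[t-r^\alpha,t]$. With $\psi_1,\psi_2$ issued from $x_1,x_2$, consider
\[
I(s)=\iint u(t-s,x,y)\,\psi_1(s,x)\,\psi_2(s,y)\,dx\,dy,\qquad0\le s\le r^\alpha .
\]
Let $R\ge1$. In the region $|x-y|>Rr$, one has $u\le H(Rr)^{-\omega}|x-y|^{2\omega}$. By \eqref{momentEq},
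this region contributes at most $J=C_0R^{-\omega}Hr^\omega$ to $I(s)$. Using \eqref{test} in each variable and
then proposition~\ref{pointwise}, we get
\[
I'=-\iint(\mathcal Pu)\,\psi_1\psi_2
\ge\frac{c_0(p-2)}{(Rr)^\alpha}\iint_{|x-y|\le Rr}u\,\psi_1\psi_2
\ge\frac{c_0(p-2)}{(Rr)^\alpha}\,(I-J).
\]
We integrate this inequality on $[0,r^\alpha]$. Since $I(r^\alpha)\le C_0Hr^\omega$, again by \eqref{momentEq},
\[
I(0)\le J+e^{-c_0(p-2)R^{-\alpha}}I(r^\alpha)\le C_0\Big(R^{-\omega}+e^{-c_0(p-2)R^{-\alpha}}\Big)Hr^\omega .
\]
Neither $C_0$ nor $c_0$ depends on $p$. We choose first $R$, then $p$, so large that the right-hand side is
at most $\frac12Hr^\omega$. As $\varepsilon\to0$, $I(0)$ tends to $u(t,x_1,x_2)$, and \eqref{contractionEq}
follows by taking $p$-th roots.
\end{proof}

\subsection{The local case \texorpdfstring{$\alpha=2$}{alpha=2}}

Here the transport term is a perturbation of the heat equation.

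\begin{prop}\label{local}
If $\alpha=2$, then $\|\nabla\theta(t)\|_{L^\infty}\le Ct^{-(1-\sigma)/2}\,[\theta_0]_\sigma$ for $0<t\le1$ and
$0\le\sigma<1$.
\end{prop}

\begin{proof}
Recall that $\omega=1/4$ and $m=4d$. Set $\kappa=(1-\sigma)/2$ and $g(t)=\|\nabla\theta(t)\|_{L^\infty}$. Fix
$(t,x_0)$ and let $\xi$ solve \eqref{center} with $r=1$. The function
$\Theta(\tau,z)=\theta(\tau,z+\xi(t-\tau))$ solves
\[
\partial_\tau\Theta-\Delta\Theta=w\cdot\nabla\Theta,\qquad w(\tau,z)=v\big(\tau,z+\xi(t-\tau)\big)-\xi'(t-\tau),
\]
and $\|\jp{z}^{-1/2}w(\tau)\|_{L^m}\le C$ by \eqref{weighted}. The heat kernel $G_s$ satisfies
$\int\nabla G_s=0$ and, by scaling,
\[
\big\||z|^\sigma\nabla G_s\big\|_{L^1}\le Cs^{-\kappa},\qquad
\big\|\jp{z}^{1/2}\nabla G_s\big\|_{L^{m'}}\le Cs^{-\frac12-\frac d{2m}}=Cs^{-5/8}\qquad(0<s\le1).
\]
We apply Duhamel's formula to $\nabla\Theta(t,0)=\nabla\theta(t,x_0)$ and take the supremum over $x_0$:
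\[
g(t)\le Ct^{-\kappa}[\theta_0]_\sigma+C\int_0^t(t-\tau)^{-5/8}g(\tau)\,d\tau .
\]
The quantity $N_\lambda=\sup_{0<t\le1}e^{-\lambda t}t^\kappa g(t)$ is finite. Since
$e^{-\lambda s}\le(\lambda s)^{-1/8}$ and $t^\kappa\int_0^t(t-\tau)^{-3/4}\tau^{-\kappa}d\tau\le C$, it satisfies
$N_\lambda\le C[\theta_0]_\sigma+C\lambda^{-1/8}N_\lambda$. We conclude by taking $\lambda$ large.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Let $\beta=\omega/p$ be given by proposition~\ref{contraction} if $\alpha<2$, and let $\beta=\omega$ if
$\alpha=2$. Both parts of the theorem follow from a single estimate: for $\sigma\in\{0,\beta\}$ and
$\gamma=(\beta-\sigma)/\alpha$,
\begin{equation}\label{single}
N:=\sup_{0<t\le1}t^\gamma[\theta(t)]_\beta\le C\|\theta_0\|_{C^\sigma}.
\end{equation}
Note that $N$ is finite, because the data are regular. To prove \eqref{single}, fix $t\in(0,1]$ and two points
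$x_1,x_2$ at distance $r>0$, and set
\[
\delta=|\theta(t,x_1)-\theta(t,x_2)|,\qquad Q=t^\gamma r^{-\beta}\delta .
\]

\paragraph{Large scales: $t\le2r^\alpha$.}
If $r\le1$, then \eqref{transfer} and \eqref{momentEq} give
\[
\delta=\lim_{\varepsilon\to0}\Big|\iint\big(\theta_0(x)-\theta_0(y)\big)\psi_1(t,x)\,\psi_2(t,y)\,dx\,dy\Big|
\le C_0[\theta_0]_\sigma\,r^\sigma .
\]
If $r>1$, then $\delta\le2\|\theta_0\|_{L^\infty}r^\sigma$ by the maximum principle. As
$t^\gamma\le2^\gamma r^{\beta-\sigma}$, we get $Q\le C\|\theta_0\|_{C^\sigma}$ in both cases.

\paragraph{Small scales: $t>2r^\alpha$.}
If $\alpha=2$, proposition~\ref{local} gives $Q\le C(r/\sqrt t\,)^{1-\beta}[\theta_0]_\sigma\le C[\theta_0]_\sigma$,
and \eqref{single} follows. If $\alpha<2$, proposition~\ref{contraction} gives $Q\le2^{\gamma-1/p}N$, where
$\gamma\le\beta/\alpha\le1/(4p)$. Taking the supremum over $t,x_1,x_2$, we obtain
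\[
N\le\max\big\{C\|\theta_0\|_{C^\sigma},\,2^{-3/(4p)}N\big\}.
\]
Since $N$ is finite, this proves \eqref{single}.

\paragraph{Gain of regularity.}
The assumptions are invariant under time translations. We apply \eqref{single} with $\sigma=0$ from the
time $t/2$, together with the maximum principle, and then proposition~\ref{nash}. For $0<t\le1$,
\[
\|\theta(t)\|_{C^\beta}\le Ct^{-\beta/\alpha}\|\theta(t/2)\|_{L^\infty}
\le Ct^{-(\beta+\frac dq)/\alpha}\|\theta_0\|_{L^q},
\]
which is \eqref{gain}.

\paragraph{Propagation of regularity.}
For $t\le1$, estimate \eqref{propag} follows from \eqref{single} with $\sigma=\beta$ and from the maximum
principle. For $t>1$, we apply \eqref{gain} from the time $t-1$ and get
$\|\theta(t)\|_{C^\beta}\le C\|\theta(t-1)\|_{L^\infty}\le C\|\theta_0\|_{L^\infty}$. \qed

\begin{rmk}
Assumption \eqref{hypDiv} was used only in proposition~\ref{nash}. If $\alpha<1$, or if $|v|\le M$, then
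$|(v-\xi')\cdot\nabla F|\le Cr^{-\alpha}$ pointwise, so proposition~\ref{moment} holds without it. For such
fields, the same proof gives \eqref{gain} with $q=\infty$ whatever the divergence. This is the spatial
estimate of L.~Silvestre \cite{Sil}.
\end{rmk}

\appendix
\section{Appendix: on rough data}

Let $v\in L^1_{\mathrm{loc}}([0,\infty)\times\R^d)$ satisfy \eqref{hypV} and \eqref{hypDiv} for almost every $t$.
The latter means that $\div v(t)$ is a measure whose negative part is a function obeying that bound. Let
$\theta_0$ be as in theorem~\ref{main}. Extend $v$ by zero for $t<0$, mollify it in $(t,x)$, and mollify
$\theta_0$ in $x$. The resulting data $v_n,\theta_{0,n}$ are regular; for $v_n$, this follows from
\eqref{hypV}, because the spatial derivatives of the mollifier have zero average in $x$. By convexity, $v_n$
satisfies \eqref{hypV} and \eqref{hypDiv} with the same constants, and the norms of $\theta_0$ do not increase.
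The solutions $\theta_n$ thus obey the estimates of theorem~\ref{main} uniformly in $n$, and so does any
pointwise limit.

Let us check that limits exist and solve \eqref{TD}. For a test function $\chi\ge0$ supported in a ball~$B$,
\[
\int\chi\,|\div v_n|=-\int\big(v_n-\overline{(v_n)}_B\big)\cdot\nabla\chi+2\int\chi\,(\div v_n)_-
\]
is bounded uniformly in $n$ and $t$. Moreover, $v_n\to v$ in $L^1_{\mathrm{loc}}$ and
\begin{equation}\label{weak}
\frac d{dt}\int\theta_n\chi=-\int\theta_n\big(L\chi+v_n\cdot\nabla\chi+\chi\div v_n\big).
\end{equation}
The functions $t\mapsto\int\theta_n\chi$ are therefore equicontinuous on any compact time interval on which the
$\theta_n$ are uniformly bounded. With the H\"older bound in $x$, the Arzel\`a--Ascoli theorem provides a
subsequence that converges locally uniformly on $\{t>0\}$ to a continuous function $\theta$. Since
$\div v_n\to\div v$ weakly as measures, we may pass to the limit in \eqref{weak}. Hence $\theta$ solves
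\eqref{TD} in the sense of distributions, with $v\cdot\nabla\theta=\div(v\theta)-\theta\div v$.

If $\theta_0$ is bounded, the equicontinuity holds up to $t=0$. It extends to $\theta_0\in L^q$ by linearity and
density. Indeed, \eqref{transfer} and the bound $E(s)\le E(0)+4S$ from \eqref{ode} give
$|\int\theta_n(t)\chi|\le C_\chi\|\theta_0\|_{L^q}$ for $t\le1$. In all cases, $\theta(t)\to\theta_0$ in the sense of
distributions as $t\to0$.

\end{document}
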